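# Exact Detection Boundaries for Two-Sample Covariance Testing and the Cost of a Composite Null

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax detection boundary for rare and faint differences between two Gaussian covariance matrices. Suppose that the unknown pooled covariance has limiting spectrum $H$, and that the ratio of dimension to total sample size tends to $\gamma\in[0,\infty]$. The boundary is then $\rho(\beta)/J(H,\gamma)^2$, where $\rho$ is the Ingster–Donoho–Jin curve and $J$ is an explicit Fisher information of the limiting sample spectrum. When the pooled covariance is known, $J(H,0)$ replaces $J(H,\gamma)$. The composite null therefore raises the boundary exactly when $\gamma>0$ and $H$ is not a point mass. We also obtain the exact boundary for standardized differences under dependence of any strength, with no mixing condition. One thresholding test attains both boundaries at every sparsity $\beta\in(1/2,1)$. It controls its level in finite samples and needs only $\log p=o(n)$.

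## 1. Introduction

Comparing two covariance matrices is a basic step in multivariate analysis, and in studies of gene co-expression it is the main question. The hypothesis $\Sigma_1=\Sigma_2$ leaves the common matrix unspecified, so in dimension $p$ it carries about $p^2/2$ nuisance parameters. Detection is hardest when few entries differ and none differs by much.

The test of Li and Chen (2012) is designed for many small differences, and that of Cai, Liu and Xia (2013) for a few large ones. Chen, Guo and Qiu (2019) treated rare and faint differences by multi-level thresholding under a mixing condition. For $n\asymp p^\xi$, the boundary of their test equals the curve $\rho(\beta)$ of Ingster (1997) and Donoho and Jin (2004) when $\beta\ge5/8-\xi/16$, and exceeds it otherwise. Their lower bound gives the rate, without the constant, for $\beta>\max\{2/3,(3-\xi)/4\}$. They left the remaining range open and suggested that the composite null may prevent the two bounds from matching. Sharp results have since been obtained, over parts of the parameter range, for one-sample tests on covariance matrices (Chen, Qiu and Zhang, 2023) and precision matrices (Qiu and Guo, 2024).

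For means, correlation can make detection easier. Hall and Jin (2010) lowered the boundary by transforming the data with a known precision matrix, and Chen, Li and Zhong (2019) did so with an estimated one under structural conditions. Shu and Zhu (2026) studied transformed $\ell_2$-tests for covariances, with transformations that are fixed or consistently estimated. An unstructured precision matrix cannot be estimated consistently unless $p=o(n)$. In the proportional regime, Robinson, Malinas and Hero (2021) and Robinson and Latimer (2025) optimized mean detection within classes of shrinkage rules. These works do not determine what the best of all covariance tests can achieve.

This paper answers that question for Gaussian data. Theorem 1 gives the exact boundary for every well-conditioned spectrum and every aspect ratio, together with the exact cost of not knowing the common matrix. Theorem 2 gives the exact boundary in the standardized scale of Chen, Guo and Qiu (2019), for dependence of any strength. Its weakly dependent case closes the gap between their bounds.

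The lower bound is the main difficulty, because the null must be a mixture over the eigenvectors of the covariance. We use a hybrid argument to reduce the problem to one differing entry. We then compare two draws from the posterior, a device familiar from the replica method, and control their overlap through a sign symmetry. The optimal whitening function is the one found by Ledoit and Péché (2011) for estimating a precision matrix. The test screens on most of the data and validates on the rest, following Cox (1975), Wasserman and Roeder (2009) and Kim and Ramdas (2024).

Section 2 sets up the problem. Sections 3 and 4 construct the test, Section 5 states the boundaries, and Section 6 discusses their scope. The proofs are in the Appendix.

## 2. Preliminary

Let $\mathbf X_1,\dots,\mathbf X_{n_1}\sim N_p(0,\Sigma_1)$ and $\mathbf Y_1,\dots,\mathbf Y_{n_2}\sim N_p(0,\Sigma_2)$ be independent. Unknown means can be removed by Helmert's rotation at the cost of one observation per sample. Put
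$$N=n_1+n_2,\qquad n=\frac{n_1n_2}N,\qquad \Sigma=\frac{n_1\Sigma_1+n_2\Sigma_2}N,\qquad \Delta=\Sigma_1-\Sigma_2 .$$
We test $H_0:\Delta=0$. Write $\Sigma=(\sigma_{ij})$ and $\Omega=\Sigma^{-1}$, and let $\Psi$ be the correlation matrix of $\Sigma$.

Stack the observations in an $N\times p$ matrix $Z$ and let $S=Z^\top Z/N$. Let $\mathsf C=\mathrm{diag}(c_k)$, with $c_k=n_2/N$ in the first sample and $c_k=-n_1/N$ in the second. Row $k$ of $Z$ has covariance $\Sigma+c_k\Delta$, and $\operatorname{tr}\mathsf C=0$, $\operatorname{tr}\mathsf C^2=n$.

With $q=p(p+1)/2$ and $\beta\in(1/2,1)$, the number and the size of the differences are
$$m=\lfloor q^{1-\beta}\rfloor,\qquad \delta=\sqrt{4r\log p/n}.$$
The Ingster–Donoho–Jin curve is
$$\rho(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\(1-\sqrt{1-\beta})^2,&3/4<\beta\le1.\end{cases}$$

**Assumption 1.** $p\to\infty$, $\log p=o(N)$ and $n_1/N\to\kappa\in(0,1)$.

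**Assumption 2.** $\Lambda$ is a diagonal matrix with entries in $[\tau,1/\tau]$ for a fixed $\tau>0$, their empirical distribution converges to $H$, and $p/N\to\gamma\in[0,\infty]$.

Let $\mathcal S=\{U\Lambda U^\top:U\text{ orthogonal}\}$. For $\Sigma\in\mathcal S$, $\Delta=0$ and $\gamma<\infty$, the spectral distribution of $S$ converges to a law $F$, which is $H$ when $\gamma=0$. For $\gamma>0$ we use two facts about its Stieltjes transform $\mathfrak m(z)=\int(x-z)^{-1}dF(x)$ (Silverstein, 1995; Silverstein and Choi, 1995). First, $\underline{\mathfrak m}=\gamma\mathfrak m-(1-\gamma)/z$ satisfies
$$z=-\frac1{\underline{\mathfrak m}}+\gamma\int\frac{t\,dH(t)}{1+t\underline{\mathfrak m}},\qquad \operatorname{Im}z>0.\tag{2.1}$$
Second, $\mathfrak m(x+i0)$ exists for every $x>0$, and $F$ has a density on $(0,\infty)$. Define
$$\omega(x)=\frac{1-\gamma-2\gamma x\operatorname{Re}\mathfrak m(x+i0)}{x},\qquad J(H,\gamma)=\int_{(0,\infty)}x\,\omega(x)^2\,dF(x).\tag{2.2}$$
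The end cases are
$$J_0:=J(H,0)=\int t^{-1}dH(t),\qquad J(H,\infty):=1/\bar t,\quad\text{where }\bar t=\int t\,dH(t).$$
The function $\omega$ is the Ledoit–Péché shrinker for $\Omega$. The quantity $J$ is a rectangular analogue of Voiculescu's free Fisher information; see Benaych-Georges (2009).

**Proposition 1.** *We have $1/\bar t\le J(H,\gamma)\le J_0$. Both inequalities are strict if $0<\gamma<\infty$ and $H$ is not a point mass.*

## 3. Thresholding statistics after whitening

Let $n_0=\lceil n/\sqrt{\log p}\rceil$. Set aside two parts of size $n_0$ from each sample, and call the remaining data the screening part. In this section $Z,S,\mathsf C,N,n$ refer to the screening part, whose sample sizes are $1-o(1)$ times the original ones.

For a polynomial $g$, put $\bar W=Zg(S)$ and $V=\bar W^\top\bar W/N$. The standardized whitened differences are
$$D_{ij}(g)=\frac{(\bar W^\top\mathsf C\bar W)_{ij}}{\{n(V_{ii}V_{jj}+V_{ij}^2)\}^{1/2}},\qquad i\le j,$$
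with $0/0=0$ throughout. The choice $g=1$ gives the usual standardized differences of sample covariances.

Whitening can spread a signal to other entries, so we also keep the neighbours of each large entry. Write $i\sim k$ if $i=k$, or if $|(S^j)_{ik}|>1/\log p$ for some $1\le j\le\deg g$. With $t_p=\sqrt{4\log p}$, define the list of unordered pairs
$$\mathcal L(g,s)=\big\{\{i,j\}:\ i\sim k,\ j\sim l\text{ for some }k\le l\text{ with }|D_{kl}(g)|>\sqrt s\,t_p\big\},$$
where $i=j$ is allowed.

## 4. Multi-thresholding test

Let $\epsilon_{ij}$ be the sign of the $(i,j)$ entry of the difference of sample covariances in the second part of the data. Put
$$\mathcal Q(z)=\sum_{\{i,j\}\in\mathcal L(g,s)}\frac{\epsilon_{ij}z_iz_j}{\sqrt{S_{ii}S_{jj}}}.$$
On the third part, compute $d_l=\mathcal Q(\mathbf X_l)-\mathcal Q(\mathbf Y_l)$ for $l\le n_0$, and
$$T(g,s)=\sum_ld_l\Big/\Big(\sum_ld_l^2\Big)^{1/2}.$$
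Fix an enumeration $g_1=1,g_2,\dots$ of the polynomials with rational coefficients, and let $K=\lceil\log p\rceil$. The test rejects $H_0$ when
$$\max_{1\le j,k\le K}T(g_j,k/K)>\sqrt{2\log(K^2/\alpha)}.\tag{4.1}$$

**Proposition 2.** *If the two samples have the same distribution, Gaussian or not, then (4.1) rejects with probability at most $\alpha$.*

*Proof.* Given the first two parts, the $d_l$ are independent and symmetric. Conditioning further on their absolute values, Hoeffding's inequality gives $P(T>x)\le e^{-x^2/2}$. A union bound finishes the proof. ∎

## 5. Power and detection boundary

We first place the signals at random, as in Hall and Jin (2010). Let $\Delta$ be $\delta$ times the adjacency matrix of a uniformly random matching with $m$ edges on $\{1,\dots,p\}$. Let $\mathrm{Power}(\Sigma)$ be the rejection probability at pooled covariance $\Sigma$, averaged over the matching. The level $\alpha\in(0,1)$ is fixed.

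**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $\beta\in(1/2,1)$.*

*(i) If $r>\rho(\beta)/J(H,\gamma)^2$, the test (4.1) satisfies $\inf_{\Sigma\in\mathcal S}\mathrm{Power}(\Sigma)\to1$.*

*(ii) If $r<\rho(\beta)/J(H,\gamma)^2$, every sequence of tests with level $\alpha$ on $\mathcal S$ satisfies $\limsup\inf_{\Sigma\in\mathcal S}\mathrm{Power}(\Sigma)\le\alpha$.*

*(iii) If the test may depend on the true $\Sigma$, the boundary in the sense of (i) and (ii) is $\rho(\beta)/J_0^2$.*

The tests in (ii) may use $\Lambda$, $\beta$ and $r$, while (4.1) uses none of them. The composite null thus multiplies the boundary by exactly $\{J_0/J(H,\gamma)\}^2$. There are three regimes.

- When $p\ll n$, the whole gain from whitening can be learned.
- When $p\asymp n$, part of the gain can be learned, and (2.2) says how much.
- When $p\gg n$, none of it can be learned in the worst case, and thresholding without whitening is optimal.

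As an example, let $H$ be the law of the reciprocal of a Marchenko–Pastur variable with ratio $y<1$. This is the limiting spectrum of $\Sigma$ when $\nu\Omega$ is standard Wishart with $\nu\sim p/y$ degrees of freedom. By conjugacy $E(\Omega\mid Z)=(\nu+N)(\nu I+NS)^{-1}$, so $\omega(x)=(\gamma+y)/(\gamma+yx)$. The first two moments of the matrix beta law then give
$$J(H,\gamma)=1-\frac{\gamma y}{\gamma+y}.$$
For $y=1/2$, the boundary is $\rho(\beta)$ at $\gamma=0$, $\frac{16}9\rho(\beta)$ at $\gamma=1/2$, and $4\rho(\beta)$ at $\gamma=\infty$.

The next theorem allows arbitrary signal positions and drops Assumption 2. Define the standardized strength
$$r_{ij}=\frac{n\Delta_{ij}^2}{4(\sigma_{ii}\sigma_{jj}+\sigma_{ij}^2)\log p}.$$
For fixed $0<r\le\bar r<\infty$, let $\mathcal C$ consist of the positive semidefinite pairs $(\Sigma_1,\Sigma_2)$ such that:

- all $\sigma_{ii}>0$ and $\|\Psi\|\le\lambda_p$, where $\|\cdot\|$ is the operator norm;
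- at least $m$ entries $\Delta_{ij}$ with $i\le j$ are nonzero, and each of them has $r_{ij}\in[r,\bar r]$.

**Theorem 2.** *Let Assumption 1 hold, let $\lambda_p\ge1$ with $\log\lambda_p/\log p\to a\in[0,1]$, and let $\beta\in(1/2,1)$. Put*
$$\rho_a(\beta)=\begin{cases}(1-a)\,\rho\big(\beta/(1-a)\big),&a<1-\beta,\\ \beta,&a\ge1-\beta.\end{cases}$$
*(i) If $r>\rho_a(\beta)$, the power of (4.1) tends to one uniformly over $\mathcal C$.*

*(ii) If $r<\rho_a(\beta)$, every sequence of tests with level $\alpha$ over $\{\|\Psi\|\le\lambda_p\}$ has minimum power over $\mathcal C$ at most $\alpha+o(1)$.*

The assumptions of Chen, Guo and Qiu (2019) imply $\|\Psi\|=O(1)$. For $\lambda_p=1$, our least favourable matrices have blocks of size at most two after a permutation, so they satisfy those assumptions. For Gaussian data the minimax boundary in their setting is therefore $\rho(\beta)$ on all of $(1/2,1)$. The effective reduction of dimension for $a>0$ parallels the analysis of higher criticism for means in Hall and Jin (2008).

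Both lower bounds come from the following estimate. Put $\chi(r)=1/2-r$ for $r\le1/4$ and $\chi(r)=(1-\sqrt r)^2$ for $1/4\le r<1$. For $\beta\in(1/2,1]$, the inequality $r<\rho(\beta)$ implies $\chi(r)>1-\beta$.

**Proposition 3.** *Let Assumptions 1 and 2 hold, and let $n\delta^2/t_p^2\to r>0$ with $r_*=rJ(H,\gamma)^2<1$. Let $P_k$ be the law of $Z$ when $\Sigma=U\Lambda U^\top$ with $U$ Haar distributed, and $\Delta$ is $\delta$ times an independent uniform matching with $k$ edges. Then, for $k\le p/6$,*
$$\mathrm{TV}(P_k,P_0)\le k\,p^{-2\chi(r_*)+o(1)}.$$
*The same holds for the laws of $(Z,\Sigma)$, with $J_0$ in place of $J(H,\gamma)$.*

## 6. Discussion

The power results are for Gaussian data and exclude points on the boundary. Theorem 1 concerns unstructured eigenvectors, so it does not rule out a further gain when $\Omega$ is known to be sparse. The split sizes and the list of polynomials were chosen for the asymptotic theory, and we make no claim about power in moderate samples. Any whitening rule computed from the screening part can be added to the list, and Proposition 2 remains valid once the union bound counts it.

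## 7. Appendix

An event is *overwhelming* if its complement has probability $O(p^{-D})$ for every $D$. We write $\zeta=\tilde o(b)$ if $\{|\zeta|\le\varepsilon b\}$ is overwhelming for every $\varepsilon>0$. "Whp" means with probability tending to one. We argue along arbitrary sequences of parameters and indices, which gives uniformity, and pass to subsequences freely. Gaussian concentration, the Hanson–Wright inequality and norm bounds for Gaussian matrices are used as in Vershynin (2018). We abbreviate $J=J(H,\gamma)$.

### 7.1. Two lemmas

A random vector $\zeta$ of fixed length is *nearly normal* with bounded covariance $\Theta$ if $\zeta=\tilde\zeta+\tilde o(t_p)$ on an enlarged probability space, where
$$\log E\exp(t_p\lambda^\top\tilde\zeta)=t_p^2\{\lambda^\top\Theta\lambda/2+o(1)\}\quad\text{for each fixed }\lambda .$$
For a scalar with $\Theta\to1$, the Gärtner–Ellis theorem gives
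$$P(\pm\zeta>y\,t_p)=p^{-2y^2+o(1)},\qquad y>0.\tag{A.1}$$

**Lemma 1.** *Let $w$ be an $N\times k$ matrix with $k$ fixed, and let $\Gamma$ be bounded and positive semidefinite. Suppose that either*

*(a) the rows of $w$ are independent centred Gaussian vectors with covariances $\Gamma+o(1)$ uniformly; or*

*(b) the law of $w$ is invariant under left multiplication by $O(N)$, and $w^\top w/N=\Gamma+\tilde o(1)$.*

*Then the entries of $\zeta=n^{-1/2}w^\top\mathsf Cw$, centred in case (a), are jointly nearly normal. The covariance of $\zeta_{ij}$ and $\zeta_{i'j'}$ is $\Gamma_{ii'}\Gamma_{jj'}+\Gamma_{ij'}\Gamma_{ji'}$.*

*Proof.* In case (a), expand the cumulant generating function of each row to second order. The total remainder is $O(t_p^3/\sqrt n)=o(t_p^2)$.

In case (b), we may write $w=G(G^\top G)^{-1/2}(w^\top w)^{1/2}$ with $G$ standard Gaussian. Thus $w=G\{\Gamma^{1/2}+\tilde o(1)\}$. By Bernstein's inequality, for every $D$ we have $\|G^\top\mathsf CG\|=O(\sqrt n\,t_p)$ with probability $1-p^{-D}$. Replacing $w$ by $G\Gamma^{1/2}$ therefore changes $\zeta$ by $\tilde o(t_p)$, and (a) applies. ∎

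**Lemma 2.** *Let $\Delta=0$ and $\Sigma\in\mathcal S$, and let $(x_k,u_k)$ be the eigenpairs of $S$.*

*(a) If $\gamma<\infty$, then $\tau\le\omega\le1/\tau$ $F$-almost everywhere on $(0,\infty)$. For every polynomial $g$,*
$$p^{-1}E\operatorname{tr}\{g(S)S\Omega\}\to\int xg\omega\,dF.$$
*(b) For every $\gamma\in[0,\infty]$ there are uniformly bounded functions $g_p^*$ with*
$$\frac1p\sum_kx_k\{u_k^\top\Omega u_k-g_p^*(x_k)\}^2=\tilde o(1),\qquad\frac1p\sum_kx_kg_p^*(x_k)^2=J+\tilde o(1).$$

Part (a) is due to Ledoit and Péché (2011) when $\gamma\notin\{0,1\}$. The lower bound needs (b), which controls individual eigenvectors.

*Proof.* For $\gamma=\infty$, we have $\|ZZ^\top/p-\bar tI\|=\tilde o(1)$ and $\|Z\Omega Z^\top/p-I\|=\tilde o(1)$. Hence $u_k^\top\Omega u_k=1/\bar t+\tilde o(1)$ whenever $x_k>0$, and $g_p^*=1/\bar t$ works.

Let $\gamma<\infty$. For a constant $x_*$, the event $\|S\|\le x_*$ is overwhelming. Normalized traces of fixed products of $S$ and $\Omega$ are within $\tilde o(1)$ of their means, by Gaussian concentration. Along a subsequence, therefore,
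$$\frac1p\sum_k(u_k^\top\Omega u_k)\,\delta_{x_k}\to\tilde\omega\,dF,\qquad\frac1p\sum_{k,l}(u_k^\top\Omega u_l)^2\,\delta_{(x_k,x_l)}\to\nu ,$$
with error $\tilde o(1)$ against each continuous test function. Here $\tau\le\tilde\omega\le1/\tau$.

For a deterministic matrix $B$, Gaussian integration by parts applied to the field $ZS^kBS^l$ gives the Stein–Haff type identity
$$E\operatorname{tr}(\Omega S^{k+1}BS^l)=\Big(1+\frac{k+l}N\Big)E\operatorname{tr}(BS^{k+l})+\frac1N\Big(\sum_{j=1}^k+\sum_{j=0}^{l-1}\Big)E\{\operatorname{tr}S^j\operatorname{tr}(BS^{k+l-j})\}.\tag{A.2}$$
Take $B=I$ and $l=0$, and then take $B=\Omega$. For polynomials $g(x)$ and $\varphi(x,y)$, the limits are
$$\int xg\tilde\omega\,dF=\int g\,dF+\gamma\iint y\,\frac{g(y)-g(x)}{y-x}\,dF(x)dF(y),\tag{A.3}$$
$$\begin{aligned}\iint x\varphi\,d\nu={}&\int\varphi(x,x)\tilde\omega\,dF\\&+\gamma\iint\Big\{y\frac{\varphi(y,x)-\varphi(x,x)}{y-x}+x\frac{\varphi(x,x)-\varphi(x,y)}{x-y}\Big\}\tilde\omega(x)\,dF(x)dF(y).\end{aligned}\tag{A.4}$$
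By approximation, (A.4) holds for all $\varphi\in C^1$. For $\eta>0$, put
$$\varphi_\eta(x,y)=\frac{\eta^2}{(x-y)^2+\eta^2},\qquad\psi_\eta(x)=1+\gamma\int\frac{x^2-y^2}{(x-y)^2+\eta^2}\,dF(y).$$

If $\gamma=0$, then $\psi_\eta=1$. If $\gamma>0$, the imaginary part of (2.1) gives $\gamma\int|t\underline{\mathfrak m}/(1+t\underline{\mathfrak m})|^2dH<1$. By (2.1) and Cauchy–Schwarz, $\gamma|1+z\mathfrak m|=|1+z\underline{\mathfrak m}|\le\sqrt\gamma$. Since $x^2-y^2=2x(x-y)-(x-y)^2$, the functions $\psi_\eta$ are uniformly bounded. As $\eta\to0$ they converge pointwise to a function $\psi$ equal to $x\omega(x)$ for $x>0$.

Symmetrizing the double integral in (A.3) shows that its right side is $\lim_\eta\int g\psi_\eta\,dF$. Hence $\psi=x\tilde\omega$ $F$-almost everywhere, which proves (a). Next, (A.4) gives
$$\iint x\varphi_\eta\,d\nu=\int\tilde\omega\psi_\eta\,dF\longrightarrow\int x\omega^2dF=J.\tag{A.5}$$
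As $\varphi_\eta\ge0$ and $\varphi_\eta(x,x)=1$, we have
$$\sum_kx_k(u_k^\top\Omega u_k)^2\le\sum_{k,l}x_k\varphi_\eta(x_k,x_l)(u_k^\top\Omega u_l)^2 .$$
Expand the square in (b) and let $\eta\to0$. For every bounded continuous $g$,
$$\frac1p\sum_kx_k\{u_k^\top\Omega u_k-g(x_k)\}^2\le\int x(g-\omega)^2dF+\tilde o(1).$$
Now let $g_p^*$ approach $\omega$ in $L^2(x\,dF)$ slowly enough. ∎

**Proof of Proposition 1.** The cases $\gamma\in\{0,\infty\}$ follow from Jensen's inequality. Otherwise let $t_2=\int t^2dH$, so that $\int x\,dF=\bar t$ and $\int x^2dF=t_2+\gamma\bar t^{\,2}$. By (A.3), $\int x\omega\,dF=1$ and $\int x^2\omega\,dF=(1+\gamma)\bar t$. Cauchy–Schwarz gives $J\ge1/\bar t$. Equality forces $\omega=1/\bar t$, and hence $t_2=\bar t^{\,2}$.

By (A.5), $J=\iint_{x=y}x\,d\nu$. By (A.4), $\iint x\,d\nu=J_0$ and
$$\iint x(x-y)^2d\nu=\gamma\{J_0(t_2+\gamma\bar t^{\,2})-(1+\gamma)\bar t\}.$$
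The last quantity is positive unless $H$ is a point mass. ∎

### 7.2. Proof of Proposition 3

For orthonormal $u,v$, put $\Delta_{uv}=\delta(uv^\top+vu^\top)$. Let $Q_0$ and $Q_{uv}$ be the laws of $Z$ with pooled covariance $U(\Lambda-\delta I)U^\top$, $U$ Haar, and with differences $0$ and $\Delta_{uv}$. We write $Q_{ij}$ when $u=e_i$ and $v=e_j$.

*Step 1: reduction to one edge.* Expose the edges one at a time, and let $\Delta^\circ$ be formed from those already exposed. The next edge can be drawn in two stages. First choose disjoint random sets $I,I'$ of $d=\lfloor p/3\rfloor$ unused indices. Then choose $(i,j)$ uniformly from $I\times I'$.

Add independent $N(0,\delta I_p+c_k\Delta^\circ)$ noise to row $k$; this is possible because $\|\Delta^\circ\|\le\delta$. The operation sends $Q_0$ to the law with spectrum $\Lambda$ and difference $\Delta^\circ$. It sends $Q_{ij}$ to the law with the extra edge. By data processing, convexity and the triangle inequality,
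$$\mathrm{TV}(P_k,P_0)\le k\,\mathrm{TV}\Big(d^{-2}\sum_{i\in I,\,j\in I'}Q_{ij},\ Q_0\Big).\tag{A.6}$$
The last distance does not depend on $I,I'$. From now on $\Sigma=U(\Lambda-\delta I)U^\top$, which has the same limiting spectrum $H$.

*Step 2: averaging over the position.* Let $f(u,v)=dQ_{uv}/dQ_0$ for unit vectors $u\in\mathbb R^I$ and $v\in\mathbb R^{I'}$, and let $\ell=dQ_{12}/dQ_0$. We claim that, for any decomposition $\ell=\ell_1+\ell_2$,
$$\mathrm{TV}\Big(d^{-2}\sum Q_{ij},\ Q_0\Big)\lesssim\frac{\log p}p+\|\ell_1\|_1+\frac{\|\ell_2\|_2}p,\tag{A.7}$$
with norms under $Q_0$.

The law $Q_0$ is invariant under rotations of the columns. We may therefore replace the coordinate bases of $\mathbb R^I$ and $\mathbb R^{I'}$ by independent Haar bases $(u_i)$ and $(v_j)$. For a centred function $\phi$ on the sphere of $\mathbb R^d$,
$$E\Big\{\frac1d\sum_i\phi(u_i)\Big\}^2\le\frac2d\,E\phi(u_1)^2.\tag{A.8}$$
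Indeed, $E\{\phi(u_2)\mid u_1\}$ is the Funk transform of $\phi$. Its eigenvalues are zero on odd harmonics, and $(-1)^k\prod_{j=1}^k(2j-1)/(d+2j-3)$ in degree $2k$ (Groemer, 1996). For $k\ge1$ these are at most $1/(d-1)$ in absolute value.

Let $\Pi$ and $\Pi'$ average over $u$ and $v$, and write
$$f-1=(\Pi\Pi'f-1)+(1-\Pi)\Pi'f+\Pi(1-\Pi')f+(1-\Pi)(1-\Pi')f.$$
For the last term, split $f$ as $\ell$ was split, using rotation invariance. Apply the triangle inequality to the first part, and apply (A.8) in each variable to the second. The average of this term over $(u_i,v_j)$ has $L^1$ norm at most $4\|\ell_1\|_1+2\|\ell_2\|_2/d$.

For the other terms, take $\sigma^2=\tau/4$. The laws $Q_0$ and $Q_{uv}$ arise from the model with row covariances $\sigma^2I_p+c_k\Delta$ by adding the same independent noise. So the $\chi^2$-divergence of a mixture of the $Q_{uv}$ from $Q_0$ is at most its value in that model. By the Gaussian determinant formula, this value is
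$$E\prod_k\big(1-c_k^2\delta^2\sigma^{-4}\theta\big)^{-1}-1,\qquad\theta=(u^\top u')(v^\top v'),$$
where $(u,v)$ and $(u',v')$ are independent draws from the mixing law.

The product equals $1+n\delta^2\sigma^{-4}\theta+O\{\theta^2(\log p)^2e^{O(|\theta|\log p)}\}$. If at least one of the two vectors is uniform, then $E\theta=0$. It follows that
$$\|\Pi f-1\|_2+\|\Pi'f-1\|_2\lesssim\frac{\log p}{\sqrt p},\qquad\|\Pi\Pi'f-1\|_2\lesssim\frac{\log p}p .$$
Applying (A.8) to the two middle terms proves (A.7).

*Step 3: the overlap of two posterior draws.* Under $Q_0$, let $\Sigma$ and $\Sigma'$ be conditionally independent posterior draws given $Z$. Put
$$W=Z\Omega,\qquad W'=Z\Omega',\qquad\bar W=Zg_p^*(S).$$
We show that their Gram matrix for the inner product $\langle A,B\rangle=\operatorname{tr}(A^\top B)/(Np)$ is $\Gamma+\tilde o(1)$, where
$$\Gamma=\begin{pmatrix}J_0&J&J\\J&J_0&J\\J&J&J\end{pmatrix}.\tag{A.9}$$
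Hanson–Wright gives $\langle W,W\rangle=J_0+\tilde o(1)$. Lemma 2(b) and Cauchy–Schwarz give $\langle\bar W,\bar W\rangle=J+\tilde o(1)$ and $\langle W-\bar W,\bar W\rangle=\tilde o(1)$. The same statements hold for $W'$.

Let $B$ and $B'$ represent $\Omega-g_p^*(S)$ and $\Omega'-g_p^*(S)$ in the eigenbasis of $S$. The posterior is invariant under conjugation by orthogonal matrices that commute with $S$. Thus, for independent random signs $\epsilon_k$,
$$\langle W-\bar W,W'-\bar W\rangle\overset d=\frac1p\sum_{k,l}x_lB_{kl}B'_{kl}\epsilon_k\epsilon_l .$$
The diagonal part is $\tilde o(1)$ by Lemma 2(b). The coefficient matrix has rank at most $N\wedge p$. Its norm is $O(\|S\|/p)$, which is $O(1/(N\wedge p))$ on an overwhelming event. By Hanson–Wright, the off-diagonal part exceeds $\varepsilon$ with conditional probability at most $2e^{-c\varepsilon^2(N\wedge p)}$. This proves (A.9).

*Step 4: one edge.* The triple $(W,W',\bar W)$ is jointly invariant under left and right rotations. By right invariance, the first two columns are distributed as the images of a Haar orthonormal pair. Matrices such as $W^\top W'/N$ have rank at most $N\wedge p$ and norm $O(p/(N\wedge p))$. Generate the pair from two Gaussian vectors and apply Hanson–Wright. The six columns then have Gram matrix $N\{\Gamma\otimes I_2+\tilde o(1)\}$.

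Let $\zeta,\zeta',\bar\zeta$ be the $(1,2)$ entries of $n^{-1/2}W^\top\mathsf CW$ and its two analogues. By Lemma 1(b), they are jointly nearly normal, and their covariances are the squares of the entries of $\Gamma$.

Let $L$ and $L'$ be the likelihood ratios for the edge $\{1,2\}$ at the known matrices $\Sigma$ and $\Sigma'$. Then $\ell=E(L\mid Z)$ and $\ell^2=E(LL'\mid Z)$. With $w_k=\Omega z_k$ and $\Delta=\Delta_{12}$,
$$2\log L=\sum_k\big\{c_kw_k^\top\Delta w_k-c_k^2w_k^\top\Delta(\Sigma+c_k\Delta)^{-1}\Delta w_k-\log\det(I+c_k\Omega\Delta)\big\}.$$
Haar concentration gives $\Omega_{11},\Omega_{22}=J_0+\tilde o(1)$ and $\Omega_{12}=\tilde o(1)$. Put $\mu=\delta\sqrt n$. Using $\sum c_k=0$, Bernstein's inequality and $N\delta^3=o(t_p^2)$, we obtain
$$\log L=\mu\zeta-\mu^2J_0^2/2+\tilde o(t_p^2).$$
Also $EL^4=e^{O(N\delta^2)}=p^{O(1)}$. By Hölder's inequality, complements of overwhelming events therefore contribute negligibly to $EL$ and $ELL'$.

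Now $\bar\zeta/J$ is a function of $Z$. In the nearly normal limit it has unit variance and covariance $J$ with each of $\zeta,\zeta'$. Put $\ell_1=\ell\,1\{\bar\zeta/J>t_p\}$ and $\ell_2=\ell-\ell_1$. For fixed $\lambda\ge0$, bound the two indicators by $\exp\{\pm\lambda t_p(\bar\zeta/J-t_p)\}$. Since $\mu J=\{\sqrt{r_*}+o(1)\}t_p$, this gives
$$\|\ell_1\|_1\le p^{4\{\lambda(\sqrt{r_*}-1)+\lambda^2/2\}+o(1)},\qquad\|\ell_2\|_2^2\le p^{4\{r_*+\lambda(1-2\sqrt{r_*})+\lambda^2/2\}+o(1)}.$$
Take $\lambda=1-\sqrt{r_*}$ in the first bound and $\lambda=(2\sqrt{r_*}-1)_+$ in the second. Each term of (A.7) is then at most $p^{-2\chi(r_*)+o(1)}$, and (A.6) completes the proof.

If $\Sigma$ is observed, Steps 1 and 2 apply to $(Z,\Sigma)$, with rotations acting on $\Sigma$ by conjugation. Step 4 applies with $\ell=L$ and $W'=\bar W=W$, so that $J$ becomes $J_0$. ∎

### 7.3. Validation and screening

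Let $M$ be the set of pairs with $\Delta_{ij}\ne0$.

**Lemma 3.** *Suppose that $\|\Psi\|\le\lambda_p$ and that the nonzero $r_{ij}$ lie in a fixed compact subset of $(0,\infty)$. Suppose that, for a choice of $(g,s)$ used in (4.1), whp*
$$|\mathcal L\cap M|\ge1,\qquad|\mathcal L\cap M|^2\gtrsim\min(\lambda_p^2|\mathcal L|,\,|\mathcal L|^2).$$
*Then the test rejects whp.*

*Proof.* Given the list, $\mathcal Q$ is scale free, so we may take $\sigma_{ii}=1$. Whp all $S_{ii}=1+o(1)$. Each sign on $\mathcal L\cap M$ is wrong with probability $O(1/\sqrt{\log p})$, by Chebyshev's inequality. By Markov's inequality, the conditional mean $\vartheta$ of $d_1$ satisfies $\vartheta\gtrsim|\mathcal L\cap M|\sqrt{\log p/n}$ whp.

We have $\|\Sigma_1\|+\|\Sigma_2\|\lesssim\lambda_p$, and each summand of $\mathcal Q$ has bounded variance. So the conditional variance of $d_1$ is $\upsilon^2\lesssim\min(\lambda_p^2|\mathcal L|,|\mathcal L|^2)$. Hence $n_0\vartheta^2/\upsilon^2\gtrsim\sqrt{\log p}$, and also $n_0\gtrsim\sqrt{\log p}$.

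Whp, $\sum d_l\ge n_0\vartheta/2$ and $\sum d_l^2\le(\log p)^{1/4}n_0(\vartheta^2+\upsilon^2)$. Thus $T\gtrsim(\log p)^{1/8}$, which exceeds the critical value in (4.1). ∎

**Lemma 4.** *Suppose that whp, uniformly over pairs $e$,*
$$D_e=\zeta_e+b_e+o(t_p),\tag{A.10}$$
*where the $b_e$ are deterministic and the following hold.*

- *The $\zeta_e$ are pairwise jointly nearly normal, with variances $1+o(1)$. Each has covariance $o(1)$, uniformly, with all but $p^{2a+o(1)}$ of the others.*
- *The $\zeta_e$ are functions of one standard Gaussian array $G$. They are $O(1)$-Lipschitz on a common overwhelming set $\mathcal K$.*

*Let $a<1-\beta$ and $r>\rho_a(\beta)$. Let $M_0$ contain at least $p^{2-2\beta-o(1)}$ pairs, each with $|b_e|\ge\{\sqrt r-o(1)\}t_p$. Then there are $c>0$ and a level $s$ on the grid of (4.1) such that whp $|D_e|>\sqrt s\,t_p$ holds for*

*(i) at least $p^c\max(p^{2a},p^{1+a-s})$ pairs in $M_0$;*

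*(ii) at most $p^{2-2s+o(1)}$ pairs in any given set on which $b_e=o(t_p)$ uniformly.*

*Proof.* Statement (ii) holds at any level bounded away from zero, by (A.1) and Markov's inequality.

For (i), put $h=1-a$, $\beta'=\beta/h$ and $r'=r/h$. Decreasing $r$ if necessary, assume $\rho(\beta')<r'<1$. Let
$$s'=\min(4r',1),\qquad x=1-\beta'-(\sqrt{s'}-\sqrt{r'})^2 .$$
If $r'\le1/4$, then $2x-(1-s')=2(r'-\beta'+1/2)>0$. If $r'>1/4$, then $s'=1$ and $x>0$. In both cases $2x>1-s'\ge0$.

Choose $s=hs'+o(1)$ on the grid, and let $y=\sqrt{hs'}-\sqrt r+\varepsilon$. Let $\mathcal N$ count the $e\in M_0$ with $\operatorname{sign}(b_e)\zeta_e>yt_p$. By (A.1),
$$E\mathcal N=|M_0|\,p^{-2y^2+o(1)}\ge p^{2a+2hx-O(\varepsilon)}.$$
Since $1+a-s=2a+h(1-s')+o(1)$, this exceeds twice the quantity in (i) for small $\varepsilon$ and $c$.

If the covariance of two variables is $o(1)$, applying (A.1) to their signed sum bounds the probability of a joint exceedance by $p^{-4y^2+o(1)}$. Hence
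$$E\mathcal N^2\le p^{o(1)}\{(E\mathcal N)^2+p^{2a}E\mathcal N\}\le p^{o(1)}(E\mathcal N)^2 .$$
By the Paley–Zygmund inequality, the set $\{\mathcal N\ge E\mathcal N/2\}\cap\mathcal K$ has probability at least $p^{-o(1)}$. By Gaussian isoperimetry, $G$ is whp within distance $o(t_p)$ of this set. The Lipschitz condition then gives at least $E\mathcal N/2$ pairs with $\operatorname{sign}(b_e)\zeta_e>(y-\varepsilon/2)t_p$. By (A.10), each of them has $|D_e|>\sqrt s\,t_p$. ∎

### 7.4. Proof of Theorem 2

*(i)* Take $g=1$ and rescale so that $\Sigma=\Psi$. Lemma 1(a) gives (A.10) with $b_{ij}=\sqrt n\,\Delta_{ij}/(1+\sigma_{ij}^2)^{1/2}$, where $\zeta_{ij}$ is the centred and standardized entry of $n^{-1/2}Z^\top\mathsf CZ$. These variables are $O(1)$-Lipschitz in the underlying Gaussian array on the set where every column of $Z$ has norm at most $2\sqrt N$.

The covariance of $\zeta_{ij}$ and $\zeta_{kl}$ is $O(|\sigma_{ik}\sigma_{jl}|+|\sigma_{il}\sigma_{jk}|)+o(1)$. Since $\sum_k\sigma_{ik}^2\le\lambda_p$, it is $o(1)$ for all but $O(\lambda_p^2\log^2p)$ pairs $(k,l)$. Also $|\mathcal L|\le|\mathcal L\cap M|+p^{2-2s+o(1)}$ whp.

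If $a<1-\beta$, Lemma 4 with $M_0=M$ gives $|\mathcal L\cap M|^2\ge\lambda_p^2|\mathcal L|$ whp. If $a\ge1-\beta$, choose $s$ converging to a point of $(\beta,r\wedge1)$. Each signal is then missed with probability $o(1)$, so $|\mathcal L\cap M|\ge|M|/2$ and $|\mathcal L|\le2|M|$ whp. Lemma 3 applies in both cases.

*(ii)* Put $h=\max(1-a,\beta)$, so that $\rho_a(\beta)=h\rho(\beta/h)$. Let
$$b=\lfloor\lambda_p\wedge\sqrt m\rfloor,\qquad p'=\lfloor p/b\rfloor,\qquad m'=\lceil m/b^2\rceil .$$
Consider the model of Proposition 3 in dimension $p'$, with $\Lambda=I$ and $m'$ edges. Repeat each variable $b$ times, and fill the remaining coordinates with independent standard normals. The resulting alternatives have $\|\Psi\|=b$ and at least $m$ differences of strength $r$, so they belong to $\mathcal C$.

Here $J=1$, $p'=p^{h+o(1)}$ and $m'=(p')^{2(1-\beta/h)+o(1)}$. The strength measured against $\log p'$ tends to $r/h<\rho(\beta/h)$. Proposition 3 shows that the total variation distance from the null tends to zero. ∎

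### 7.5. Proof of Theorem 1

The lower bounds in (ii) and (iii) follow from Proposition 3, since $m=p^{2-2\beta+o(1)}$ and the worst-case power is at most the Haar average. For the upper bounds, fix $\Sigma\in\mathcal S$ and a small $\varepsilon>0$. The notation refers to the screening part.

*Step 1: the shift produced by whitening.* We find deterministic matrices $\bar R$ and $\bar V$ of bounded norm, with $\bar V_{ii}$ bounded below, such that
$$p^{-1}\operatorname{tr}(2\bar R-\bar V)\ge J-\varepsilon,\tag{A.11}$$
and such that (A.10) and the two conditions of Lemma 4 hold with $a=0$ and
$$b_{ij}=\frac{\sqrt n\,(\bar R\Delta\bar R^\top)_{ij}}{(\bar V_{ii}\bar V_{jj}+\bar V_{ij}^2)^{1/2}}.\tag{A.12}$$

If $\gamma=\infty$, take $g=1/\bar t$, which gives the same statistic as $g=1$. Then $\bar R=I/\bar t$ and $\bar V=\Sigma/\bar t^{\,2}$. If $\Sigma$ is known, use $\bar W=Z\Omega$, and let $i\sim k$ mean $i=k$ or $|\Omega_{ik}|>1/\log p$. Then $\bar R=\bar V=\Omega$, and $J$ is replaced by $J_0$. In these two cases the assertions follow from Lemma 1(a), as in Section 7.4.

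Now let $\gamma<\infty$, so that $N\gtrsim p$. Choose a polynomial $g$ with rational coefficients such that $g\ge\tau/2$ on $[0,x_*]$ and $\int x(g-\omega)^2dF<\varepsilon$. With expectations under $\Delta=0$, put
$$R=g(S)S\Omega,\qquad\bar R=ER,\qquad\bar V=E\{g(S)^2S\}.$$
Lemma 2(a) gives (A.11), and the lower bound on $g$ bounds $\bar V_{ii}$ below.

Generate the data with difference $t\Delta$, $0\le t\le1$, from one standard Gaussian array $G$ using symmetric square roots. Let $A(t)=n^{-1/2}\bar W^\top\mathsf C\bar W$. This is $\sqrt N$ times a fixed matrix polynomial in $Z/\sqrt N$, its transpose and $\mathsf C$, up to a bounded factor.

On the convex overwhelming set $\{\|G\|\le C\sqrt N\}$, the entries of $A(0)$ are $O(1)$-Lipschitz in $G$. Those of $A(1)-A(0)$ are $O(\delta)$-Lipschitz, since $\|\Delta\|=\delta$. Thus $A(1)-A(0)$ is entrywise within $\tilde o(1)$ of its mean. The second derivative of $EA(t)$ is $O(\sqrt N\delta^2)=o(1)$, so it remains to find the first derivative at zero.

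At $t=0$, the score is $\frac12\operatorname{tr}(\mathsf CW\Delta W^\top)$ plus a function of $S$, where $W=Z\Omega$. This holds because the contrast weights of the full sample and of the screening part differ by a constant. Given $S$, the matrix $Z$ is invariant under $O(N)$, so $E\{A(0)\mid S\}=0$. For Haar $O$ and symmetric $B_1,B_2$,
$$E\{\operatorname{tr}(\mathsf COB_1O^\top)\operatorname{tr}(\mathsf COB_2O^\top)\}=\frac{2n\{\operatorname{tr}B_1B_2-\operatorname{tr}B_1\operatorname{tr}B_2/N\}}{(N-1)(N+2)} .$$
It follows that
$$\frac d{dt}EA_{kl}(t)\Big|_{t=0}=\sqrt n\,\{1+O(N^{-1})\}\,E\Big\{(R\Delta R^\top)_{kl}-\frac{V_{kl}\operatorname{tr}(\Delta\Omega S\Omega)}N\Big\}.$$
The entries of $R$ have variance $O(1/N)$ by the Gaussian Poincaré inequality, and $\Delta$ has $2m$ nonzero entries. So the right side equals $\sqrt n(\bar R\Delta\bar R^\top)_{kl}+O(t_pm/N)+o(1)$, and $t_pm/N\to0$.

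Finally, $V=\bar V+\tilde o(1)$ entrywise, both at $t=0$ and at $t=1$. This gives (A.10) and (A.12), with $\zeta_{ij}$ the standardized entry of $A(0)$. Lemma 1(b) gives near normality. The bound on $\|\bar V\|$ gives the covariance condition, as in Section 7.4.

*Step 2: many signals have full strength.* Call an index $i$ good if $2\bar R_{ii}-\bar V_{ii}\ge J-2\varepsilon$. By (A.11) and boundedness, a positive fraction of the indices are good. For these, $\bar R_{ii}^2/\bar V_{ii}\ge J-2\varepsilon$.

For an edge $\{i,j\}$ of the random matching, $E(\bar R_{ij}^2+\bar R_{ji}^2+\bar V_{ij}^2)=O(1/p)$. The other edges contribute $O(\delta m/p)$ in expected absolute value to $(\bar R\Delta\bar R^\top)_{ij}$, because the rows of $\bar R$ have $\ell_1$ norm $O(\sqrt p)$. Hence whp a set $M_0$ containing a positive fraction of the edges satisfies
$$b_e\ge\{\sqrt r\,(J-2\varepsilon)-o(1)\}\,t_p .$$
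For small $\varepsilon$ we have $r(J-2\varepsilon)^2>\rho(\beta)$, so Lemma 4 applies with this strength.

*Step 3: the list is short.* Let $\eta=C'/\log p$ for a large constant $C'$, and write $i\approx k$ if $|\bar R_{ki}|>\eta$. Whp $i\approx k$ implies $i\sim k$. This is immediate when $g$ is constant or $\Sigma$ is known. Otherwise, (A.2) with $l=0$ expresses $\bar R$ as a bounded linear combination of the matrices $ES^j$, $0\le j\le\deg g$, with error $O(N^{-1/2})$ in norm. The observed powers $S^j$ differ entrywise from these means by $\tilde o(1/\log p)$, which proves the implication. Whp every index has $O(\log^2p)$ neighbours, since the matrices defining $\sim$ have bounded norm.

Call $(k,l)$ adjacent to an edge $\{i,j\}$ if $i\approx k$ and $j\approx l$, in one of the two orders. Fix $(k,l)$. For a pair $e=\{i,j\}$ not adjacent to it, put $y_e=|\bar R_{ki}\bar R_{lj}|+|\bar R_{kj}\bar R_{li}|$, and put $y_e=0$ otherwise. Then $y_e\le C\eta$ and $\sum_ey_e\le Cp$.

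Any $j$ given pairs all belong to $M$ with probability at most $(Cm/p^2)^j$. Expanding the product over pairs gives
$$E\exp\Big(\theta\sum_{e\in M}y_e\Big)\le\exp\Big\{\frac{Cm}{p^2}\sum_e(e^{\theta y_e}-1)\Big\}.$$
Since $m/p$ is polynomially small, the right side is bounded for $\theta=c\log p/\eta$ with $c$ small. Therefore $\sum_{e\in M}y_e=\tilde o(1)$. By a union bound, whp $b_{kl}=o(t_p)$ uniformly over the entries adjacent to no edge of $M$.

Condition on a matching for which this and Step 2 hold. By Lemma 4(ii), at most $p^{2-2s+o(1)}$ of the non-adjacent entries exceed the threshold. An adjacent entry that exceeds it places its edge in $\mathcal L$, and each edge has only $p^{o(1)}$ adjacent entries. Thus, whp,
$$|\mathcal L|\le p^{o(1)}\big(p^{2-2s}+|\mathcal L\cap M|\big),\qquad|\mathcal L\cap M|\ge p^{c+1-s},$$
where the second bound is Lemma 4(i). Since $\|\Psi\|\le\tau^{-2}$, Lemma 3 applies. The polynomial $g$ is among $g_1,\dots,g_K$ for large $p$, so the test rejects whp. ∎
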